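\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}
\newtheorem{oss}[teor]{Remark}

\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Class groups of domains of finite elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Half-factorial domains, elasticity, class group, Jaffard families, abelian $p$-groups}
\subjclass[2020]{13A05, 13C20, 13F05, 13F15, 20K10}

\begin{document}

\begin{abstract}
We study which abelian $p$-groups $G$ are class groups of half-factorial Dedekind domains or, more generally, of Krull domains of finite elasticity. We show that such a group is a direct sum of cyclic groups, up to a summand of cardinality at most $|p^\omega G|+\aleph_0$. If $p^\omega G$ is countable or bounded, we obtain a complete answer: the two conditions are equivalent, and they hold exactly when $G$ is a direct sum of countable groups. Through Jaffard families, the results also apply to Picard groups of domains with finitely many singular primes.
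\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Claborn \cite{claborn}, every abelian group is the class group of a Dedekind domain. The problem of deciding which groups are class groups of \emph{half-factorial} Dedekind domains goes back to Zaks \cite{zaks76,zaks80}, and it was long conjectured that all of them are (see \cite[Remark 12]{chang-ger}). Following work of Michel and Steffan \cite{michel}, Geroldinger and G\"obel \cite{ger-gobel} realized all Warfield groups. In the opposite direction, a very recent preprint of Kim \cite{kim} gives a restriction on half-factorial generating sets, in the context of $p$-groups and their torsion completions. We know that preprint only through extracts. We therefore claim no priority for the failure of the conjecture, nor for statements about half-factoriality alone in groups without elements of infinite height.

In this paper we look for a characterization of the groups that occur, and we replace half-factoriality with the much weaker hypothesis of \emph{finite elasticity}. We prove that, if a $p$-group $G$ is the class group of a Krull domain of finite elasticity, then $G=H\oplus C$, where $C$ is a direct sum of cyclic groups and $|H|\leq|p^\omega G|+\aleph_0$ (Theorem \ref{teor:general}). This solves the realization problem for all $p$-groups such that $p^\omega G$ is countable or bounded (Theorem \ref{teor:main}). If such a group is a direct sum of countable groups, it is the class group of a half-factorial Dedekind domain; if it is not, \emph{every} Krull domain with that class group has infinite elasticity. To our knowledge, no such characterization was known for finite elasticity, or in the presence of elements of infinite height. We do not obtain one for arbitrary groups (Remark \ref{oss:open}).

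The plan resembles that of Spirito's work on star operations \cite{spirito}. There, one first singles out the flat overrings to which a given structure extends, and then uses the independence of the members of a Jaffard family to split the structure into a product. Here, we study the bound that finite elasticity puts on irreducible elements. Overrings are recorded by the subgroups of the class group that they kill, and the subgroups to which the bound extends are called \emph{admissible}. Independence is used to produce many admissible subgroups (Section \ref{sect:adm}), and these split the class group (Section \ref{sect:heights}). Jaffard families themselves allow us to treat domains that are not integrally closed.

Two further ingredients are classical. Our weight is the cross number, whose link with half-factoriality is due to Skula, \'Sliwa and Zaks (see \cite[Section 6.7]{ghk}). The chains of subgroups are built by closing-off and sunflower arguments, in the style of Hill's work on $p$-groups (see \cite[Chapter XII]{fuchs}).

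\section{Preliminaries and notation}
A domain $R$ is \emph{atomic} if each nonzero nonunit is a product of irreducible elements. In this case, its \emph{elasticity} is the supremum of the ratios $m/n$, taken over all equalities $a_1\cdots a_m=b_1\cdots b_n$ between nonempty products of irreducible elements. The domain is \emph{half-factorial} if its elasticity is $1$. Domains of finite elasticity are understood to be atomic. We write $\Inv(R)$ for the group of invertible fractional ideals, $\Pic(R)$ for the Picard group and, if $R$ is Krull, $\Cl(R)$ for the divisor class group.

Let $K$ be the quotient field of $R$. A set $\Theta$ of flat overrings of $R$, all different from $K$, is a \emph{Jaffard family} if the following conditions hold \cite[Proposition 4.3]{spirito}:
\begin{itemize}
\item $I=\bigcap_{T\in\Theta}IT$ for every ideal $I$ of $R$;
\item each nonzero element of $R$ is a unit in all but finitely many $T\in\Theta$;
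\item $TS=K$ for distinct $T,S\in\Theta$.
\end{itemize}
For such a family, the map $I\mapsto(IT)_{T\in\Theta}$ is an isomorphism
\begin{equation}\label{eq:inv}
\Inv(R)\simeq\bigoplus_{T\in\Theta}\Inv(T);
\end{equation}
this is \cite[Proposition 7.1]{spirito}, applied to the identity star operation.

All groups are abelian, $p$ is a fixed prime, and ``countable'' includes ``finite''. If $G$ is a $p$-group, then $p^\omega G:=\bigcap_kp^kG$ is the subgroup of elements of infinite height. For a subgroup $H$, we set $\overline{H}:=\bigcap_k(H+p^kG)$, so that $\overline{H}/H=p^\omega(G/H)$. Finitely generated subgroups of $G$ are finite. Purity is transitive and is preserved by unions of chains, and any subset $X$ lies in a pure subgroup of cardinality at most $|X|+\aleph_0$. We shall also use the following theorems.
\begin{itemize}
\item (Pr\"ufer, \cite[Theorem 17.3]{fuchs}) A countable $p$-group $G$ with $p^\omega G=0$ is a direct sum of cyclic groups.
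\item (Kulikov, \cite[Theorem 28.2]{fuchs}) If $H$ is pure in $G$ and $G/H$ is a direct sum of cyclic groups, then $H$ is a direct summand of $G$.
\item (Nunke, \cite{nunke}) If $G$ is a reduced $p$-group, and both $p^\omega G$ and $G/p^\omega G$ are direct sums of countable groups, then so is $G$.
\item (Geroldinger--G\"obel, \cite{ger-gobel}; see also \cite[Proposition 3.7.9]{ghk}) Every Warfield group is the class group of a half-factorial Dedekind domain. This applies to simply presented $p$-groups, and in particular to direct sums of countable $p$-groups.
\end{itemize}

\section{Weights and Jaffard families}\label{sect:weights}
Let $G$ be a $p$-group. Let $F$ be a free commutative monoid, whose basis elements will be called \emph{primes}, and let $F\longrightarrow G$, $I\mapsto[I]$, be a surjective homomorphism. We call $[I]$ the \emph{class} of $I$, and we denote by $S(I)$ the finite subgroup generated by the classes of the primes dividing $I$.

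Let $H$ be a subgroup of $G$. An element $I\in F$ is \emph{$H$-free} if no divisor of $I$ other than $1$ has class in $H$. It is an \emph{$H$-atom} if $I\neq1$, $[I]\in H$, and $1$ and $I$ are its only divisors with class in $H$. Every element with class in $H$ is a product of $H$-atoms. We shall often use the following observation: an $H$-atom is an $H'$-atom for each subgroup $H'\subseteq H$ containing its class.

\begin{defin}
A \emph{weighted system} on $G$, with constant $\rho\geq1$, consists of a surjection $F\longrightarrow G$ as above and of a homomorphism $w\colon F\longrightarrow(\Q_{\geq0},+)$, positive on the primes, such that
\begin{equation*}
1/\rho\leq w(A)\leq\rho\quad\text{for every $0$-atom $A$}.
\end{equation*}
\end{defin}

If $I\neq1$ and $n[I]=0$, then $I^n$ is a nonempty product of $0$-atoms. Hence,
\begin{equation}\label{eq:lower}
I\neq1,\quad n[I]=0\quad\Longrightarrow\quad w(I)\geq\frac{1}{\rho n}\qquad(n\geq1).
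\end{equation}

We say that a Jaffard family is \emph{of Dedekind type} if its members are Dedekind domains, with finitely many exceptions, and the exceptions are semilocal. For example, $\{R\}$ is such a family if $R$ is a Dedekind domain which is not a field. If $R$ is a one-dimensional Noetherian domain with finite normalization, the localizations at the maximal ideals form one as well.

\begin{prop}\label{prop:rings}
Let $R$ be a domain of finite elasticity $\rho$, and suppose that either:
\begin{enumerate}[(a)]
\item $R$ is a Krull domain and $G=\Cl(R)$; or
\item $R$ has a Jaffard family of Dedekind type and $G=\Pic(R)$.
\end{enumerate}
If $G$ is a $p$-group, then it carries a weighted system with constant $\rho$.
\end{prop}
\begin{proof}
In case (a), let $F$ be the monoid of the nonzero integral divisorial ideals, under the divisorial product. It is free, and it maps onto $G$.

In case (b), let $\Theta$ be the family and let $\Theta_0$ be the finite set of exceptions. Let $F$ consist of the integral invertible ideals $I$ such that $IT=T$ for all $T\in\Theta_0$. An invertible ideal is integral if and only if all its components in \eqref{eq:inv} are integral. Thus, $F$ is the direct sum of the monoids of nonzero ideals of the Dedekind domains $T\in\Theta\setminus\Theta_0$, and so it is free. Moreover, if a product of integral invertible ideals lies in $F$, then so do the factors.

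To see that $F$ maps onto $G$, choose distinct maximal ideals $M_1,\ldots,M_n$ of $R$ such that every maximal ideal of every $T\in\Theta_0$ contracts into some $M_j$. Given $I\in\Inv(R)$, pick $a_j\in I\prod_{i\neq j}M_i$ outside $IM_j$, and set $a:=\sum_ja_j$ (if $n=0$, take any nonzero $a\in I$). The integral ideal $aI^{-1}$ is contained in no $M_j$. Hence, it belongs to $F$, and its class is $-[I]$.

In both cases, the $0$-atoms are the elements of $F$ of the form $aR$, with $a$ irreducible. For a prime $P$, let $n_P:=\ord[P]$ and $w(P):=1/n_P$; note that $P^{n_P}$ is a $0$-atom. If $A=\prod P^{v_P}$ is a $0$-atom and $N$ is a common multiple of the $n_P$ involved, then
\begin{equation*}
A^N=\prod(P^{n_P})^{Nv_P/n_P}.
\end{equation*}
These are two factorizations, of lengths $N$ and $Nw(A)$. Therefore, $1/\rho\leq w(A)\leq\rho$.
\end{proof}

\begin{oss}\label{oss:overring}
Suppose that $R$ is Dedekind and that $H$ is generated by the classes of the primes in $X:=\{P\mid[P]\in H\}$. Let $T:=\bigcap_{P\notin X}R_P$. Then $T$ is a flat overring of $R$, and $IT$ is principal exactly when $[I]\in H$. The $H$-atoms are the members of $X$, together with the ideals that are prime to $X$ and whose extension to $T$ is generated by an irreducible element. Thus, passing from $0$-atoms to $H$-atoms amounts to localizing to $T$.
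\end{oss}

\section{Admissible subgroups}\label{sect:adm}
In this section and in the next one, $G$ is a $p$-group with a fixed weighted system of constant $\rho$. A \emph{family} is a finite list of elements of $F$, with repetitions allowed; its class and its weight are those of the product of its members. A nonempty family is \emph{minimal} if it has class $0$ and no proper nonempty subfamily has class $0$.

\begin{defin}
A subgroup $H$ of $G$ is \emph{admissible} if every minimal family consisting of primes and $H$-atoms has weight at most $\rho$.
\end{defin}

In the setting of Remark \ref{oss:overring}, this means that the upper bound on the weight survives when the irreducible elements of $T$ are treated as additional primes of $R$. For $0<\tau\leq\rho$, let $q(\tau)$ be the largest power of $p$ not exceeding $\rho/\tau$.

\begin{lemma}\label{lemma:basic}
The following hold.
\begin{enumerate}[(a)]
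\item The zero subgroup is admissible, and so is the union of a chain of admissible subgroups.
\item If $H$ is admissible and $I$ is an $H$-atom, then $w(I)\leq\rho$. If moreover $w(I)\geq\tau>0$, then $q(\tau)[I]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A minimal family containing a $0$-atom has no other member, while the product of a minimal family of primes is a $0$-atom. If $H$ is the union of a chain, then finitely many $H$-atoms are $H'$-atoms for any member $H'$ of the chain that contains their classes.

(b) The family formed by $\ord[I]$ copies of $I$ is minimal, and so $\ord[I]\cdot w(I)\leq\rho$.
\end{proof}

\subsection{Independence}
Let $K$ be a subgroup of $G$. A finite or infinite sequence $(B_l)$ in $F$ is \emph{independent over $K$} if, for every $l$, we have $[B_l]\in K$ and $B_l$ is a $(K+\sum_{j<l}S(B_j))$-atom. The property passes to subsequences, and to subgroups of $K$ that contain all the $[B_l]$.

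\begin{lemma}\label{lemma:indep}
If $B_1,\ldots,B_n$ is independent over $K$, $B'_l$ divides $B_l$ for every $l$, and $[B'_1\cdots B'_n]\in K$, then each $B'_l$ is either $1$ or $B_l$.
\end{lemma}
\begin{proof}
We have $[B'_n]\in K+\sum_{j<n}S(B_j)$, and so $B'_n\in\{1,B_n\}$. In particular $[B'_n]\in K$, and we conclude by induction on $n$.
\end{proof}

For tuples of fixed length, a similar splitting can always be obtained along a subsequence. Given a sequence of tuples $(g_{l,1},\ldots,g_{l,r})_{l\geq1}$ in $G$ and $\Sigma\subseteq\{1,\ldots,r\}$, we write $g_{l,\Sigma}:=\sum_{i\in\Sigma}g_{l,i}$. We call $\Sigma$ \emph{steady} if $g_{l,\Sigma}$ does not depend on $l$.

\begin{lemma}\label{lemma:steady}
Let $K_0$ be a finite subgroup of $G$. After passing to a subsequence, the following holds for every $n$: if $g_{1,\Sigma_1}+\cdots+g_{n,\Sigma_n}\in K_0$, then every $\Sigma_l$ is steady.
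\end{lemma}
\begin{proof}
We can suppose that each sequence $(g_{l,\Sigma})_l$ is either constant or injective. Let $K$ be generated by $K_0$ and by the constant values. Choosing the terms recursively, we can also suppose that, if $\Sigma$ is not steady, $g_{l,\Sigma}$ lies outside the finite group generated by $K$ and by the $g_{j,i}$ with $j<l$. If now $\sum_{l\leq n}g_{l,\Sigma_l}\in K$, then $\Sigma_n$ is steady and $g_{n,\Sigma_n}\in K$. The claim follows by induction on $n$.
\end{proof}

The next two propositions are the main restrictions imposed by admissibility.

\begin{prop}\label{prop:cycle}
Let $H$ be admissible and let $y\in G\setminus H$. Let $(B_l)_{l\geq1}$ be independent over $H+\langle y\rangle$, with $[B_l]\in y+H$ for all $l$. Then the classes $[B_l]$ take only finitely many values.
\end{prop}
\begin{proof}
Suppose not. Passing to a subsequence, we can suppose that the classes $b_l:=[B_l]$ are pairwise distinct. Let $m\geq2$ be the order of $y$ modulo $H$. By Lemma \ref{lemma:indep}, the product of any $m$ terms with distinct indices is an $H$-atom. The $H$-atoms $B_1\cdots B_{m-1}B_l$, for $l\geq m$, have weight at least $w(B_1)$. Hence, by Lemma \ref{lemma:basic}(b), there is a power $q$ of $p$ such that $qb_l=0$ for all $l$.

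Let $E:=B_1\cdots B_{m-2}$ (so $E=1$ if $m=2$) and $d:=[E]$. Apply Lemma \ref{lemma:steady}, with $K_0=\langle d\rangle$, to the $q$-tuples $(b_l,\ldots,b_l)$, $l\geq m-1$. Call $C_1,C_2,\ldots$ the resulting subsequence of $(B_l)$, and set $c_l:=[C_l]$. Let $o$ be the least positive integer such that $oc_l$ is independent of $l$, and call this element $a$. Then $2\leq o\leq q$.

Let $N$ be a positive multiple of $q$. Reading indices modulo $2N$, consider the $H$-atoms
\begin{equation*}
A_i:=E\,C_i\,C_{i+1}\qquad(1\leq i\leq2N).
\end{equation*}
Form the family in which $A_i$ appears once if $i$ is even, and $o-1$ times if $i$ is odd. Its class is $Nod+2Na=0$.

We claim that this family is minimal. Consider a subfamily of class $0$, in which $A_i$ appears $e_i$ times. Then
\begin{equation*}
\sum_{i=1}^{2N}(e_{i-1}+e_i)c_i\in\langle d\rangle,\qquad0\leq e_{i-1}+e_i\leq o.
\end{equation*}
By Lemma \ref{lemma:steady} and the choice of $o$, each $e_{i-1}+e_i$ is either $0$ or $o$. Thus, two consecutive multiplicities are either both zero or both as large as possible. It follows that the subfamily is empty or is the whole family, as claimed.

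Since $q[A_i]=0$, \eqref{eq:lower} shows that the weight of the family is at least $2N/(\rho q)$. For large $N$, this contradicts the admissibility of $H$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $H$ be admissible, and let $(T_l)_{l\geq1}$ be $H$-atoms with pairwise distinct classes and with weight at least $\tau>0$. Let $r$ be an integer and, for each $l$, let $D_l$ be a product of at most $r$ $H$-atoms. If $[D_l]-[T_l]$ does not depend on $l$, then $w(D_l)\geq\tau/\rho^2$ for some $l$.
\end{prop}
\begin{proof}
Let $q:=q(\tau)$; then $q[T_l]=0$ for all $l$, and so $q\geq2$. We can suppose that every $D_l$ is written as a product of exactly $r$ $H$-atoms. Let $\mathcal{F}_l$ be the family formed by $q-1$ copies of $T_l$, followed by these $r$ atoms. Its class $[D_l]-[T_l]$ is independent of $l$. Apply Lemma \ref{lemma:steady}, with $K_0=0$, to the tuples of the classes of the members of $\mathcal{F}_l$.

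The whole index set is steady, and the difference of two nested steady sets is steady. Hence, the index set is a disjoint union of minimal nonempty steady sets. The set of the first $q-1$ indices is not steady, because $(q-1)[T_l]=-[T_l]$. Therefore, some minimal nonempty steady set $\Sigma$ contains both an index of a copy of $T_l$ and an index of a factor of $D_l$. Let $c$ be the corresponding constant class, and let $n:=\ord(c)$.

Put together the subfamilies of $\mathcal{F}_1,\ldots,\mathcal{F}_n$ indexed by $\Sigma$. The resulting family has class $nc=0$. By Lemma \ref{lemma:steady}, a subfamily of class $0$ contains all or none of each of the $n$ parts; since $c$ has order $n$, the family is minimal. Its weight is at least $n\tau$, and so $n\leq\rho/\tau$, that is, $qc=0$.

Let $D'\neq1$ be the product of the factors of $D_1$ whose index is in $\Sigma$. Then $[D']=c-j[T_1]$ for some $j$, and so $q[D']=0$. By \eqref{eq:lower}, $w(D_1)\geq w(D')\geq1/(\rho q)\geq\tau/\rho^2$.
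\end{proof}

\subsection{Enlarging an admissible subgroup}
In the next result it is essential that the constant $\rho$ does not change, since the construction will be iterated transfinitely.

\begin{teor}\label{teor:extend}
Let $H$ be admissible and let $X\subseteq G$. Then there is an admissible subgroup $H'$ containing $H$ and $X$, such that $H'/H$ is pure in $G/H$ and $|H'/H|\leq|X|+\aleph_0$.
\end{teor}
\begin{proof}
Call \emph{type} a nonempty list $\sigma=((y_1,t_1),\ldots,(y_s,t_s))$, where the $y_i$ are nonzero elements of $G/H$ and $t_i\in\Q$. Let $K_\sigma$ be the preimage of $\langle y_1,\ldots,y_s\rangle$ in $G$. A \emph{witness} of type $\sigma$ is a minimal family
\begin{equation*}
(B_1,\ldots,B_s,C_1,\ldots,C_r)\qquad(r\geq0)
\end{equation*}
of weight greater than $\rho$, such that $[B_i]+H=y_i$, $w(B_i)=t_i$, and each $C_j$ is a prime or an $H$-atom.

Consider a finite or infinite sequence of witnesses of type $\sigma$, indexed by $n=0,1,\ldots$. Let $K_n$ be the sum of $K_\sigma$ and of the groups $S(I)$, as $I$ ranges among the members of the witnesses of index less than $n$. We call the sequence a \emph{$\sigma$-chain} if the members $B_1^{(n)},\ldots,B_s^{(n)}$ of the $n$-th witness are $K_n$-atoms, for every $n$. A subsequence of a $\sigma$-chain is a $\sigma$-chain.

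We claim that there are no infinite $\sigma$-chains. Suppose there is one. For each $i$, the sequence $(B_i^{(n)})_n$ is independent over the preimage of $\langle y_i\rangle$. By Proposition \ref{prop:cycle}, passing to a subsequence, we can suppose that $[B_i^{(n)}]$ does not depend on $n$, for every $i$. The members of the family
\begin{equation*}
(B_1^{(1)},B_2^{(2)},\ldots,B_s^{(s)},C_1^{(0)},\ldots,C_r^{(0)})
\end{equation*}
then have the same classes and the same weights as those of the witness of index $0$. Hence, this family is minimal, and its weight is greater than $\rho$.

Replace each $B_i^{(i)}$ with the list of its prime factors. The sequence $B_1^{(1)},\ldots,B_s^{(s)}$ is independent over $K_1$, and $K_1$ contains the classes of the $C_j^{(0)}$. By Lemma \ref{lemma:indep}, a subfamily of class $0$ contains all or none of the prime factors of each $B_i^{(i)}$. Thus, the new family is still minimal. It consists of primes and $H$-atoms, against the admissibility of $H$. The claim is proved.

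For each type $\sigma$ we can therefore fix a finite, possibly empty, $\sigma$-chain that cannot be prolonged. Let $S_\sigma$ be the sum of the groups $S(I)$, as $I$ ranges among the members of its witnesses; it is a finite group.

Let $\kappa:=|X|+\aleph_0$ and $H_0:=H+\langle X\rangle$. Given $H_n$ with $|H_n/H|\leq\kappa$, there are at most $\kappa$ types whose $y_i$ all lie in $H_n/H$. Choose $H_{n+1}\supseteq H_n$ containing $S_\sigma$ for all these types, in such a way that $H_{n+1}/H$ is pure in $G/H$ and has cardinality at most $\kappa$. Let $H':=\bigcup_nH_n$. We only need to show that $H'$ is admissible.

Suppose that a minimal family of primes and $H'$-atoms has weight greater than $\rho$. Let $B_1,\ldots,B_s$ be the members that are $H'$-atoms with class outside $H$. The other members are primes or $H$-atoms, and so $s\geq1$. Thus, the family is a witness of a type $\sigma$ whose $y_i$ lie in $H'/H$. By construction, $K_\sigma+S_\sigma\subseteq H'$, and so each $B_i$ is a $(K_\sigma+S_\sigma)$-atom. This prolongs the chosen $\sigma$-chain, a contradiction.
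\end{proof}

\section{Admissible subgroups and heights}\label{sect:heights}
To relate the weights to the structure of $G$, we need to represent elements of large height by means of suitable primes. In the next lemma, $H$ need not be admissible.

\begin{lemma}\label{lemma:support}
Let $H$ be a subgroup of $G$ and let $x\in\overline{H}$. Then there are $H$-free elements $J_1,J_2,\ldots$ of $F$, with $[J_k]\in-x+H$, having the following property. For every finite subgroup $L$ of $G$ and all large $k$,
\begin{equation*}
S(J_k)\cap L\subseteq p^\omega G\qquad\text{and}\qquad S(J_k)\cap(L+H)\subseteq\overline{H}.
\end{equation*}
\end{lemma}
\begin{proof}
For a finite set $Z$ of primes, let $A(Z)$ be the subgroup generated by their classes. Choose $Z_k$ minimal such that $x\in H+p^kA(Z_k)$. Among the products of primes of $Z_k$ with class in $-x+H$, let $J_k$ be one with the least number of factors. Then $J_k$ is $H$-free and $S(J_k)\subseteq A(Z_k)$.

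We claim that, if $\sum_{P\in Z_k}c_P[P]\in H$, then $p^{k+1}$ divides every $c_P$. Otherwise, let $j\leq k$ be the least $p$-adic valuation of a coefficient, and suppose that it is attained at $P$. Multiplying by $p^{k-j}$, and using that $G$ is a $p$-group, we obtain
\begin{equation*}
p^k[P]\in H+p^kA(Z_k\setminus\{P\}),
\end{equation*}
against the minimality of $Z_k$.

Let now $p^eL=0$ and $k\geq e$. If $a\in A(Z_k)\cap(L+H)$, then $p^ea\in H$, and the claim gives $a\in p^{k-e}G$. Since $L$ is finite, for large $k$ we have
\begin{equation*}
L\cap p^{k-e}G\subseteq p^\omega G\qquad\text{and}\qquad L\cap(H+p^{k-e}G)\subseteq\overline{H}.
\end{equation*}
The first inclusion of the statement follows at once. For the second one, write $a=\ell+h$ with $\ell\in L$ and $h\in H$; then $\ell\in\overline{H}$, and so $a\in\overline{H}$.
\end{proof}

\begin{teor}\label{teor:closed}
If $H$ is admissible and contains $p^\omega G$, then $p^\omega(G/H)=0$.
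\end{teor}
\begin{proof}
Suppose that $\overline{H}\neq H$. Since $\overline{H}$ is generated by classes of $\overline{H}$-atoms, there is an $\overline{H}$-atom $I$ such that $x:=[I]\notin H$. Let $(J_k)$ be given by Lemma \ref{lemma:support}; note that $J_k\neq1$. As $p^\omega G\subseteq H$, the lemma shows that
\begin{equation}\label{eq:escape}
\text{an element of $G$ that lies in $S(J_k)$ for infinitely many $k$ belongs to $H$.}
\end{equation}

\emph{Step 1: $IJ_k$ is an $H$-atom for all large $k$.} Let $I'$ and $J'$ be divisors of $I$ and $J_k$, respectively, such that $[I'J']\in H$. Then $[J']\in S(J_k)\cap(S(I)+H)$, which is contained in $\overline{H}$ if $k$ is large. Hence $[I']\in\overline{H}$, and $I'$ is either $1$ or $I$. Since $J_k$ is $H$-free, $J'=1$ in the first case and $J'=J_k$ in the second.

We discard the finitely many other indices. By Lemma \ref{lemma:basic}(b), $w(J_k)\leq\rho$ for all $k$. Fix a prime $P$ dividing $I$, and set
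\begin{equation*}
\tau:=w(P),\qquad q:=q(\tau),\qquad\eta:=\frac{\tau}{q\rho^2}.
\end{equation*}

\emph{Step 2: given $y\in G$, only finitely many $J_k$ have a divisor $B_k\neq1$ such that $[B_k]\in y+H$ and $w(B_k)<\eta$.} Suppose that such divisors exist for all $k$ in an infinite set $\Lambda$. Fix $k_0\in\Lambda$, and let $W:=IJ_{k_0}/B_{k_0}$. Being a proper divisor of an $H$-atom, $W$ is $H$-free. Moreover, $P$ divides $W$, and $[WB_k]\in H$ for all $k\in\Lambda$.

Factor $WB_k$ into $H$-atoms. One of the factors has the form $T_k=W'B'_k$, where $P\mid W'$, $W'\mid W$ and $B'_k\mid B_k$. Shrinking $\Lambda$, we can suppose that $W'$ does not depend on $k$. Since $[W']\notin H$, we have $[B'_k]\in S(J_k)\setminus H$. By \eqref{eq:escape}, shrinking $\Lambda$ again, we can suppose that the classes $[B'_k]$ are pairwise distinct; then so are the classes $[T_k]$.

As $w(T_k)\geq\tau$, we have $q[T_k]=0$. Thus, $-q[W']=q[B'_k]$ lies in $S(J_k)$ for every $k\in\Lambda$, and so it belongs to $H$ by \eqref{eq:escape}. Fix $k_1\in\Lambda$, and define
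\begin{equation*}
U:=(B'_{k_1})^{q-1},\qquad D_k:=UB'_k.
\end{equation*}
Then $[D_k]\in-q[W']+H=H$. Since $B'_k$ is $H$-free, a factorization of $D_k$ into $H$-atoms has at most as many factors as $U$ has prime factors, counted with multiplicity. Furthermore, $[D_k]-[T_k]=[U]-[W']$ does not depend on $k$. By Proposition \ref{prop:rigid}, $w(D_k)\geq\tau/\rho^2$ for some $k$. However, $w(D_k)<q\eta=\tau/\rho^2$ for every $k$, a contradiction.

\emph{Step 3: conclusion.} Say that a positive integer $r$ \emph{occurs} if there is a finite subgroup $L$ such that infinitely many $J_k$ are products of $r$ factors, all different from $1$ and with class in $L+H$. The integer $1$ occurs, with $L=\langle x\rangle$. If $r$ occurs, then along an infinite set of indices the classes of the $r$ factors are constant modulo $H$; by Step 2, it follows that $r\eta\leq\rho$. Hence, there is a largest $r$ that occurs.

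Fix a corresponding subgroup $L$, an infinite set $\Lambda$ of indices and the factorizations, and let $B_k$ be the first factor of $J_k$. We can suppose that $[B_k]\in y+H$ for a fixed $y\in L$. Since $J_k$ is $H$-free, $y\notin H$. If $L'\supseteq L$ is a finite subgroup, then $B_k$ is an $(L'+H)$-atom for all but finitely many $k\in\Lambda$, because otherwise $r+1$ would occur.

Therefore, we can choose recursively indices $k_1<k_2<\cdots$ in $\Lambda$ such that $(B_{k_l})_l$ is independent over $H+\langle y\rangle$. By Proposition \ref{prop:cycle}, infinitely many $B_{k_l}$ have the same class. By \eqref{eq:escape}, this class belongs to $H$, against $y\notin H$.
\end{proof}

\begin{teor}\label{teor:split}
Let $G$ be a $p$-group that carries a weighted system. Then $G=H\oplus C$, where $|H|\leq|p^\omega G|+\aleph_0$ and $C$ is a direct sum of cyclic groups.
\end{teor}
\begin{proof}
By Lemma \ref{lemma:basic}(a) and Theorem \ref{teor:extend}, there is a pure admissible subgroup $H_0\supseteq p^\omega G$ of cardinality at most $|p^\omega G|+\aleph_0$. We define an ascending chain $(H_\alpha)$ of admissible subgroups, taking unions at limit ordinals. If $H_\alpha\neq G$, we apply Theorem \ref{teor:extend} to $H_\alpha$ and to one element outside it. We obtain $H_{\alpha+1}\supsetneq H_\alpha$ such that $H_{\alpha+1}/H_\alpha$ is countable and pure in $G/H_\alpha$. The chain eventually reaches $G$ and, by transfinite induction, all its members are pure in $G$.

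By Theorem \ref{teor:closed}, $p^\omega(G/H_\alpha)=0$, and thus $p^\omega(H_{\alpha+1}/H_\alpha)=0$. By the theorems of Pr\"ufer and Kulikov, $H_{\alpha+1}=H_\alpha\oplus C_\alpha$, where $C_\alpha$ is a direct sum of cyclic groups. Hence, $G=H_0\oplus\bigoplus_\alpha C_\alpha$.
\end{proof}

When $p^\omega G$ is bounded, its cardinality is no obstacle.

\begin{prop}\label{prop:bounded}
Let $G$ be a $p$-group that carries a weighted system. If $p^\omega G$ is bounded, then $G$ is a direct sum of countable groups.
\end{prop}
\begin{proof}
Let $N:=p^\omega G$, and suppose that $p^eN=0$. Let $T$ be an $N$-atom; by \eqref{eq:lower}, $w(T)\geq1/(\rho p^e)$. Apply Lemma \ref{lemma:support} to the zero subgroup and to $x=[T]$, and choose $k$ such that $S(J_k)\cap S(T)\subseteq N$. If $T'\mid T$, $J'\mid J_k$ and $[T'J']=0$, then $[T']\in N$, and so $T'$ is either $1$ or $T$. Since $J_k$ is $0$-free, it follows that $TJ_k$ is a $0$-atom. Hence, $w(T)\leq\rho$.

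Therefore, the composition $F\longrightarrow G\longrightarrow G/N$ and the same function $w$ form a weighted system on $G/N$, with constant $\rho p^e$. Since $p^\omega(G/N)=0$, Theorem \ref{teor:split} shows that $G/N$ is a direct sum of countable groups. The group $N$ is bounded, and so it is a direct sum of cyclic groups and $G$ is reduced. The claim follows from Nunke's theorem.
\end{proof}

\section{Application to class groups}
We now translate the results back to integral domains. The first statement holds for all $p$-groups.

\begin{teor}\label{teor:general}
Let $R$ be a domain of finite elasticity, and suppose that either:
\begin{enumerate}[(a)]
\item $R$ is a Krull domain and $G=\Cl(R)$; or
\item $R$ has a Jaffard family of Dedekind type and $G=\Pic(R)$.
\end{enumerate}
If $G$ is a $p$-group, then $G=H\oplus C$, where $|H|\leq|p^\omega G|+\aleph_0$ and $C$ is a direct sum of cyclic groups. In particular,
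\begin{equation*}
|G|\leq|G/pG|+|p^\omega G|+\aleph_0.
\end{equation*}
\end{teor}
\begin{proof}
The decomposition follows from Proposition \ref{prop:rings} and Theorem \ref{teor:split}. For the inequality, note that $|C|\leq|C/pC|+\aleph_0$ and that $C/pC$ is a summand of $G/pG$.
\end{proof}

\begin{teor}\label{teor:main}
Let $G$ be a $p$-group such that $p^\omega G$ is countable or bounded. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is the class group of a half-factorial Dedekind domain;
\item $G$ is the divisor class group of a Krull domain of finite elasticity;
\item $G$ is the Picard group of a domain of finite elasticity having a Jaffard family of Dedekind type;
\item $G$ is a direct sum of countable groups.
\end{enumerate}
\end{teor}
\begin{proof}
Clearly, (i) implies (ii) and (iii). If (ii) or (iii) holds, then $G$ carries a weighted system, by Proposition \ref{prop:rings}. Thus, (iv) follows from Theorem \ref{teor:split} if $p^\omega G$ is countable, and from Proposition \ref{prop:bounded} if it is bounded. Finally, (iv) implies (i) by the theorem of Geroldinger and G\"obel.
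\end{proof}

\begin{cor}\label{cor:separable}
Let $G$ be a $p$-group with $p^\omega G=0$ that is not a direct sum of cyclic groups. Then every Krull domain with class group $G$ has infinite elasticity. The same holds for every one-dimensional Noetherian domain with finite normalization and Picard group $G$.
\end{cor}
\begin{proof}
By Pr\"ufer's theorem, $G$ is not a direct sum of countable groups. Now apply Theorem \ref{teor:main}.
\end{proof}

\begin{ex}
Let $B:=\bigoplus_{n\geq1}\Z/p^n\Z$, and let $\widehat{B}$ be the torsion subgroup of $\prod_{n\geq1}\Z/p^n\Z$. Then $p^\omega\widehat{B}=0$, and $\widehat{B}/B$ is an uncountable divisible group.
\begin{enumerate}
\item Choose $B\subseteq G\subseteq\widehat{B}$ such that $G/B$ is divisible of cardinality $\aleph_1$. Since $G=B+pG$, the group $G/pG$ is countable. By Theorem \ref{teor:general}, every Krull domain with class group $G$ has infinite elasticity. No $p$-group of smaller cardinality has this property.
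\item Let $A$ be any $p$-group such that $p^\omega A$ is countable or bounded; for instance, $A$ can be $\Z(p^\infty)$, or a direct sum of cyclic groups of any cardinality. If $\widehat{B}\oplus A$ were a direct sum of countable groups, its quotient $\widehat{B}\oplus(A/p^\omega A)$ by the elements of infinite height would be a direct sum of cyclic groups. So would be its subgroup $\widehat{B}$ \cite[Theorem 18.1]{fuchs}, which is impossible because $\widehat{B}/p\widehat{B}$ is countable. Hence, every Krull domain with class group $\widehat{B}\oplus A$ has infinite elasticity. When $A$ is a large direct sum of cyclic groups, this is not detected by the inequality in Theorem \ref{teor:general}.
\end{enumerate}
\end{ex}

\begin{oss}\label{oss:open}
Proposition \ref{prop:rings}(a) uses only the divisor theory of $R$, and so the statements about Krull domains hold, with the same proofs, for Krull monoids.

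Under the hypothesis of Theorem \ref{teor:main}, condition (iv) is equivalent to $G$ being simply presented. It is natural to ask whether, for \emph{every} $p$-group, conditions (i)--(iii) are equivalent to simple presentation. We have not proved this: when $p^\omega G$ is uncountable and unbounded, we only have the necessary condition of Theorem \ref{teor:general}. The obstacle is the hypothesis $p^\omega G\subseteq H$ of Theorem \ref{teor:closed}, which is needed for \eqref{eq:escape}. Groups that are not primary are not treated here.
\end{oss}

\begin{thebibliography}{99}
\bibitem{chang-ger} G.~W. Chang and A.~Geroldinger, \emph{On Dedekind domains whose class groups are direct sums of cyclic groups}, arXiv:2305.18796.

\bibitem{claborn} L.~Claborn, \emph{Every abelian group is a class group}, Pacific J. Math. \textbf{18} (1966), 219--222.

\bibitem{fuchs} L.~Fuchs, \emph{Infinite Abelian Groups}, Vols. I and II, Academic Press, 1970 and 1973.

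\bibitem{ger-gobel} A.~Geroldinger and R.~G\"obel, \emph{Half-factorial subsets in infinite abelian groups}, Houston J. Math. \textbf{29} (2003), 841--858.

\bibitem{ghk} A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{kim} H.~Kim, \emph{Half-factorial generating sets and the realization of Dedekind class groups}, arXiv:2611.19262.

\bibitem{michel} D.~Michel and J.-L. Steffan, \emph{R\'epartition des id\'eaux premiers parmi les classes d'id\'eaux dans un anneau de Dedekind et \'equid\'ecomposition}, J. Algebra \textbf{98} (1986), 82--94.

\bibitem{nunke} R.~J. Nunke, \emph{Homology and direct sums of countable abelian groups}, Math. Z. \textbf{101} (1967), 182--212.

\bibitem{spirito} D.~Spirito, \emph{Jaffard families and localizations of star operations}, arXiv:1610.01442.

\bibitem{zaks76} A.~Zaks, \emph{Half factorial domains}, Bull. Amer. Math. Soc. \textbf{82} (1976), 721--723.

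\bibitem{zaks80} A.~Zaks, \emph{Half-factorial-domains}, Israel J. Math. \textbf{37} (1980), 281--302.
\end{thebibliography}

\end{document}
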